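\documentclass[12pt]{article}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[english]{babel}
\usepackage{fullpage}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Bd}{\mathrm{Bd}}
\newcommand{\Int}{\mathrm{Int}}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\diam}{\mathrm{diam}}
\newcommand{\supp}{\mathrm{supp}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title{Homogeneous Peano continua of dimension two in the $3$-space\footnote{2020 {\it Mathematics Subject Classification.} 54F15, 54C56, 57N35.\hfill\break {\it Key words and phrases.} Homogeneous continuum, Peano continuum, Lakes of Wada, Trivial shape, Nonblockers, Property of Kelley.}}
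\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\begin{abstract}
Prajs asked whether a homogeneous, locally connected, $2$-dimensional continuum in $\R^3$ must be a surface or the Pontryagin sphere. We show that there are continuum many pairwise nonhomeomorphic counterexamples. Also, for all $n\geq 3$ and $k\geq 1$, we construct a homogeneous Peano continuum in $S^n$ whose complement consists of $k$ open $n$-cells, and which is the boundary of each of them. Thus, $\R^3$ contains a nondegenerate homogeneous Peano continuum of trivial shape, and homogeneous Peano continua that bound lakes of Wada.
\end{abstract}

\section{Introduction}

A Peano continuum is a nonempty metric space that is compact, connected and locally connected. A space $X$ is homogeneous if for any $x,y\in X$ some homeomorphism of $X$ onto itself sends $x$ to $y$. When $X$ lies in the sphere $S^n$ and these homeomorphisms can be chosen to extend to homeomorphisms of $S^n$, we say that $X$ is homogeneously embedded.

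In \cite{Mazurkiewicz}, S. Mazurkiewicz proved that the simple closed curve is the only nondegenerate homogeneous Peano continuum in the plane. All homogeneous plane continua were classified by L. C. Hoehn and L. G. Oversteegen in \cite{HO}. In \cite{Anderson}, R. D. Anderson showed that the homogeneous Peano continua of dimension one are the simple closed curve and the Menger curve. No $3$-dimensional continuum in $\R^3$ is homogeneous, because it has both interior and boundary points. Hence, to extend the theorem of Mazurkiewicz to $\R^3$, only dimension two remains. The known examples in this dimension are the closed orientable surfaces and the Pontryagin sphere, which is the inverse limit obtained by adding small handles densely to $S^2$ (see \cite{Jakobsche}). In \cite{Prajs1}, J. R. Prajs proved that a homogeneous continuum in $\R^3$ that contains a disk is a surface. The next question comes from his list of problems \cite{Prajs2}.

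\begin{question}\label{question}
Is every homogeneous $2$-dimensional Peano continuum in $\R^3$ either a surface or the Pontryagin sphere?
\end{question}

We answer Question~\ref{question} in the negative. Our main results are Theorems~\ref{wada} and~\ref{many}. In the first, for $n\geq 3$ and $k\geq 1$, we obtain a homogeneously embedded Peano continuum of dimension $n-1$ in $S^n$ that has exactly $k$ complementary domains and is the boundary of each of them. For $k=1$ it has trivial shape. In the second, we obtain continuum many topological types of homogeneous $2$-dimensional Peano continua in $\R^3$, so no countable list can replace the one in Question~\ref{question}. We are not aware of an earlier example of a nondegenerate finite-dimensional homogeneous Peano continuum of trivial shape, or of a homogeneous common boundary of three domains.

Our construction has some resemblance to the method of J. Camargo and M. Ferreira in \cite{CF}. A nonempty closed subset $A$ of a continuum $Y$ is a nonblocker if $A\neq Y$ and, for each $y\in Y\setminus A$, the subcontinua of $Y\setminus A$ through $y$ have dense union. In \cite[Lemma~3.1]{CF}, a nonblocker is produced as the set left over by an increasing sequence of continua. The property of Kelley, which allows a continuum through a point to be approximately copied at every nearby point, is then used to compare the nonblockers at nearby points \cite[Proposition~3.4 and Theorem~3.6]{CF}. Here the increasing sequence itself has a similar copying property (Definition~\ref{kelley}), and we prove that it makes the set left over homogeneous. No theorem of \cite{CF} is needed in our proofs.

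Two of our ingredients are classical. Enlarging lakes by canals is the construction of Wada, published by K. Yoneyama \cite{Yoneyama}; for other lakes of Wada in dimension three and higher, see \cite{Lubanski} and \cite{PW}. Amalgamation followed by a back-and-forth argument is the method of Fra\"iss\'e, brought to continuum theory in \cite{IS}. Our use of general position is close in spirit to that in \cite{GS}.

\section{Preliminaries}

Throughout, $n\geq 3$ and $S^n\subseteq\R^{n+1}$ carries the Euclidean metric $d$. We write $\Int$, $\Cl$ and $\Bd$ for interior, closure and boundary, and $D^e_r=\{v\in\R^e : |v|\leq r\}$. Composition of maps is written as a product. For maps $f,g\colon S^n\to S^n$, let $d(f,g)=\max_x d(f(x),g(x))$ and $\|f\|=d(f,\id)$. For homeomorphisms we have $\|fg\|\leq\|f\|+\|g\|$ and $\|f^{-1}\|=\|f\|$.

The following result is in \cite[Chapter~IV]{HW}.

\begin{theorem}\label{dimension}
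Let $X$ be a closed subset of $S^n$. If $\Int(X)=\emptyset$, then $\dim X\leq n-1$. If $\dim X\leq n-2$, then $V\setminus X$ is connected for each connected open subset $V$ of $S^n$.
\end{theorem}

From shape theory we need only the next statement \cite[Chapters~I and~II]{MS}. Its second part follows from the topological invariance of the fundamental pro-group.

\begin{theorem}\label{shape}
Let $(N_m)_{m\geq0}$ and $(N'_m)_{m\geq 0}$ be decreasing sequences of compact connected manifolds with boundary, with intersections $X$ and $X'$.
\begin{enumerate}
\item If each inclusion $N_{m+1}\subseteq N_m$ is a homotopy equivalence, then $X$ has the shape of $N_0$.
\item If a homeomorphism of $X$ onto $X'$ sends $x$ to $x'$, then for each $m$ there are $l\geq m$ and $r$ such that the homomorphism $\pi_1(N_l,x)\to\pi_1(N_m,x)$ induced by inclusion factors through $\pi_1(N'_r,x')$.
\end{enumerate}
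\end{theorem}

We work with semialgebraic sets and maps, in order to have general position and countability at the same time. The facts that we use are in \cite[Chapters~2 and~5]{BCR}. Semialgebraic maps do not raise dimension. A semialgebraic subset of $\R^e$ of dimension less than $e$ is nowhere dense. Any two points of a connected semialgebraic set are joined in it by a semialgebraic path.

Fix a countable subfield $F$ of $\R$. A set or a map is \textit{definable} if it is semialgebraic and can be described with coefficients in $F$. By the Tarski--Seidenberg theorem, definability is preserved by Boolean operations, closures, images, preimages, compositions and inverses. We denote by $\Gamma$ the group of definable homeomorphisms of $S^n$. Note that $\Gamma$ is countable.

\begin{definition}
A closed definable subset $K$ of $S^n$ or of $\R^n$ is \textit{flat} if each point of $\Bd(K)$ is in the image of a definable open embedding $\varphi$, defined on an open set $V\subseteq\R\times\R^{n-1}$, such that $\varphi^{-1}(K)=\{(t,v)\in V : t\leq 0\}$. For $K\subseteq S^n$, let
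$$O(K)=S^n\setminus K\quad\text{and}\quad N(K)=\Cl(O(K)).$$
A \textit{basin} is a nonempty flat set $K\subseteq S^n$ such that $O(K)$ is nonempty and connected.
\end{definition}

We identify $S^n$ with the boundary of a cube by radial projection. The boundary of a compact piecewise linear (PL) $n$-submanifold $M$ of $S^n$ or of $\R^n$ has a PL bicollar \cite[Chapters~2 and~3]{RS}. Hence, $M$ and the closure of its complement are flat once $F$ contains finitely many suitable numbers.

\begin{remark}\label{ulc}
Let $K$ be a basin. Then $N(K)$ is a compact connected manifold with boundary, and each of its points has arbitrarily small open semialgebraic neighborhoods $V$ in $S^n$ such that $V\cap O(K)$ is connected. Taking a Lebesgue number, we see that for each $\eta>0$ there is $\eps>0$ such that any two points of $O(K)$ at distance less than $\eps$ are joined in $O(K)$ by a semialgebraic path of diameter less than $\eta$.
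\end{remark}

We use two model $n$-cells $E=J\times D^e_2$: the \textit{cylinder}, where $J=[-2,2]$ and $e=n-1$, and the \textit{ball}, where $J=\{0\}$ and $e=n$. In both cases $e\geq 2$. We denote the boundary sphere of $E$ by $\partial E$. In the cylinder, let
$$R=[-2,-1]\times D^{n-1}_2\quad\text{and}\quad H=[-1,1]\times D^{n-1}_1.$$
A \textit{shrinking} of $E$ is a map $\iota(t,v)=(t,v_0+rv)$, where $v_0\in\mathbb{Q}^e$, $r\in\mathbb{Q}$, $r>0$ and $|v_0|+2r\leq 1$. A composition of shrinkings is a shrinking. If $\tau\colon E\to S^n$ is an embedding and $\lambda$ is a homeomorphism of $E$ that fixes $\partial E$ pointwise, then $\lambda^\tau$ denotes the homeomorphism of $S^n$ that equals $\tau\lambda\tau^{-1}$ on $\tau(E)$ and is the identity elsewhere.

\begin{lemma}\label{models}
The following statements hold.
\begin{enumerate}
\item For each shrinking $\iota$ of $E$, there is a definable homeomorphism $\sigma_\iota$ of $E$ that fixes $\partial E$ pointwise, preserves the coordinate $t$, and equals $\iota$ where $|t|\leq 1$ and $|v|\leq 1$.
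\item Let $E$ be the cylinder and let $\theta\in(0,1)$ be rational. There is a definable homeomorphism $\kappa$ of $E$, fixing pointwise $\partial E$ and the set where $t\leq -1-\theta$, such that $\kappa(R)=R\cup H$ and $\kappa(\{-1\}\times D^{n-1}_1)=\{1\}\times D^{n-1}_1$.
\item Let $W\subseteq S^n$ be open and connected, let $W'\subseteq W$ be open and nonempty, and let $z\in W$. There is $\psi\in\Gamma$, equal to the identity outside $W$, such that $\psi(z)\in W'$.
\end{enumerate}
\end{lemma}

\begin{proof}
To prove \textit{1}, let $\chi(s)=\min\{1,2-s\}$ and define
$$\sigma_\iota(t,v)=\bigl(t,\ v+\chi(|t|)\chi(|v|)(v_0+rv-v)\bigr).$$
Fix $t$ and put $c=\chi(|t|)$. The sphere $|v|=s$ is sent by a similarity onto the sphere with center $c\chi(s)v_0$ and radius $s(1-c\chi(s)(1-r))$. For $s\leq 1$, the center is constant and the radius increases. For $s\geq 1$, the radius has derivative at least $1$ and the center moves with speed less than $1$. Hence, these spheres are strictly nested and fill $D^e_2$, and $\sigma_\iota$ is a homeomorphism.

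We prove \textit{2}. Consider the rectangle $[-1-\theta,2]\times[0,2]$. It is cut into two polygonal disks by the segment $\{-1\}\times[0,2]$, and also by the broken line with vertices $(1,0)$, $(1,1)$, $(-1,1)$, $(-1,2)$. Thus, it has a PL homeomorphism with rational vertices that preserves the bottom side, fixes the other three sides pointwise, sends the segment onto the broken line, and sends $\{-1\}\times[0,1]$ onto $\{1\}\times[0,1]$. Apply it to the coordinates $(t,|v|)$, keep the direction of $v$, and extend by the identity.

Finally, let $W''$ be the set of points $z\in W$ for which \textit{3} holds. It is open and contains $W'$. Given $z\in W\cap\Cl(W'')$, take a definable embedding $\tau$ of the ball into $W$ such that $z$ is interior to $B=\tau(\{0\}\times D^n_1)$. For a suitable shrinking $\iota$, the map $\sigma_\iota^\tau$ sends $B$ into $W''$. Hence, $z\in W''$. Since $W$ is connected, $W''=W$.
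\end{proof}

\section{On excavations}

In this section we describe how basins are enlarged. We show that two enlargements of a basin can be amalgamated (Proposition~\ref{amalgam}), and that a point can be moved at the cost of one thin enlargement (Proposition~\ref{moving}).

Fix a countable, possibly empty, family $\cP$ of nonempty flat sets $P\subseteq D^n_1$ such that $D^n_2\setminus P$ is connected. Its members are called \textit{patterns}. Only Theorem~\ref{many} needs $\cP\neq\emptyset$.

\begin{definition}
Let $K$ be a basin. A \textit{canal} of $K$ is a definable embedding $\tau$ of the cylinder into $S^n$ such that $\tau^{-1}(K)=R$; in this case, let $H_\tau=\tau(H)$. A \textit{pond} of $K$ is a definable embedding $\tau$ of the ball into $O(K)$, together with a pattern $P$; in this case, let $H_\tau=\tau(\{0\}\times P)$. Canals and ponds are called \textit{steps}.
\end{definition}

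If $\tau$ is a step of $K$, then $K\cup H_\tau$ is a basin. For a canal, this holds because $K\cup H_\tau=\kappa^\tau(K)$. For a pond, flatness is clear, and a path in $O(K)$ with end points outside $H_\tau$ can be rerouted through $\tau(E)\setminus H_\tau$ between its first and last visits to $\tau(E)$.

The \textit{support} of a step $\tau$ is $\tau(E)$, its \textit{core} is $\tau(J\times\{0\})$, and its \textit{fibers} are the sets $\tau(\{t\}\times D^e_2)$. Its \textit{width} $w(\tau)$ is the largest diameter of a fiber. A canal of small width may be long. Since $e\geq 2$, each fiber $\Phi$ satisfies:
\begin{equation}\label{fibers}
\text{either }\Phi\subseteq K,\text{ or }\Phi\subseteq O(K)\text{ and }\Phi\setminus H_\tau\text{ is nonempty and connected.}
\end{equation}
Let $\Gamma_\tau$ be the group of all $\sigma\in\Gamma$ that are the identity outside $\tau(E)$ and send each fiber onto itself. Each $\sigma\in\Gamma_\tau$ satisfies $\sigma(K)=K$ and $\|\sigma\|\leq w(\tau)$. If $\iota$ is a shrinking, then $\tau\iota$ is a step of $K$ (with the same pattern, if $\tau$ is a pond) and $\Gamma_{\tau\iota}\subseteq\Gamma_\tau$. Moreover, $\sigma_\iota^\tau$ belongs to $\Gamma_\tau$ and sends $H_\tau$ onto $H_{\tau\iota}$.

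\begin{definition}
An \textit{excavation} from a basin $K$ to a basin $A$ is a finite, possibly empty, sequence $\cA=(\tau_1,\ldots,\tau_s)$ for which there are basins $K=K_0,K_1,\ldots,K_s=A$ such that $\tau_j$ is a step of $K_{j-1}$ and $K_j=K_{j-1}\cup H_{\tau_j}$. Its \textit{width} is $w(\cA)=\sum_j w(\tau_j)$, and $\supp(\cA)$ is the union of the supports of its steps.
\end{definition}

Excavations can be concatenated. If $f\in\Gamma$, then $f\cA=(f\tau_1,\ldots,f\tau_s)$ is an excavation from $f(K)$ to $f(A)$.

\begin{definition}
Let $\cA=(\tau_1,\ldots,\tau_s)$ be an excavation. For each $j$, choose a shrinking $\iota_j$ and $\sigma_j\in\Gamma_{\tau_j}$ such that $\sigma_j(H_{\tau_j})=H_{\tau_j\iota_j}$. Let $\alpha_0=\id$ and $\alpha_j=\sigma_1\cdots\sigma_j$, and put
$$\cA'=(\alpha_0\tau_1\iota_1,\ldots,\alpha_{s-1}\tau_s\iota_s)\quad\text{and}\quad\alpha=\alpha_s.$$
The pair $(\cA',\alpha)$ is called a \textit{narrowing} of $\cA$.
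\end{definition}

\begin{lemma}\label{narrow}
Let $\cA$ be an excavation from $K$ to $A$.
\begin{enumerate}
\item If $(\cA',\alpha)$ is a narrowing of $\cA$, then $\cA'$ is an excavation from $K$ to $\alpha(A)$, $\supp(\cA')\subseteq\supp(\cA)$, $\alpha$ is the identity outside $\supp(\cA)$, and $\|\alpha\|\leq w(\cA)$.
\item If, moreover, $(\cA'',\alpha')$ is a narrowing of $\cA'$, then $(\cA'',\alpha'\alpha)$ is a narrowing of $\cA$.
\item Let $Z\subseteq S^n$ be a compact semialgebraic set with $\dim Z\leq 1$, let $f\in\Gamma$ and let $\delta>0$. There is a narrowing $(\cA',\alpha)$ of $\cA$ such that $\supp(\cA')\cap Z=\emptyset$ and $w(f\cA')<\delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use the notation of the two definitions. The map $\alpha_{j-1}\tau_j\iota_j$ is a step of $\alpha_{j-1}(K_{j-1})$. Since $\sigma_j(K_{j-1})=K_{j-1}$, we have
$$\alpha_j(K_j)=\alpha_{j-1}(K_{j-1})\cup H_{\alpha_{j-1}\tau_j\iota_j}.$$
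Each $\alpha_j$ is the identity outside $\supp(\cA)$, and hence preserves this set. Also, $\|\alpha\|\leq\sum_j\|\sigma_j\|\leq w(\cA)$. This proves \textit{1}.

Suppose that the second narrowing is given by $\iota'_j$ and $\sigma'_j$, with partial products $\alpha'_j$. Let $\rho_j=\alpha_{j-1}^{-1}\sigma'_j\alpha_{j-1}$. Then $\rho_j\in\Gamma_{\tau_j\iota_j}\subseteq\Gamma_{\tau_j}$, and $\rho_j\sigma_j$ sends $H_{\tau_j}$ onto $H_{\tau_j\iota_j\iota'_j}$. Furthermore, $\alpha'_j\alpha_j=(\alpha'_{j-1}\alpha_{j-1})(\rho_j\sigma_j)$. Thus, $(\cA'',\alpha'\alpha)$ is the narrowing of $\cA$ given by $\iota_j\iota'_j$ and $\rho_j\sigma_j$. This proves \textit{2}.

For \textit{3}, we choose $\iota_j$ and $\sigma_j$ successively. Once $\alpha_{j-1}$ is known, the projection of $(\alpha_{j-1}\tau_j)^{-1}(Z)$ to $D^e_2$ is a compact semialgebraic set of dimension at most $1$. Since $e\geq 2$, there is a rational $v_0$ outside this set with $|v_0|<1$. If $r$ is small enough, then the corresponding shrinking $\iota_j$ is such that the support of $\alpha_{j-1}\tau_j\iota_j$ misses $Z$ and $w(f\alpha_{j-1}\tau_j\iota_j)<\delta/s$. We take $\sigma_j=\sigma_{\iota_j}^{\tau_j}$.
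\end{proof}

\begin{lemma}\label{paths}
Let $\cA$ be an excavation from $K$ to $A$.
\begin{enumerate}
\item Each point of $O(K)$ is within distance $w(\cA)$ of a point of $O(A)$.
\item If $\gamma$ is a semialgebraic path in $O(K)$ with end points in $O(A)$, then these points are joined by a semialgebraic path in $O(A)$ that stays within distance $w(\cA)$ of the image of $\gamma$.
\item If two points of $K$ lie in a continuum $C\subseteq A$, then they lie in a continuum contained in $K$ that stays within distance $w(\cA)$ of $C$.
\end{enumerate}
\end{lemma}

\begin{proof}
By induction, we may assume that $\cA$ has a single step $\tau$. Then \textit{1} follows from (\ref{fibers}).

We prove \textit{2}. By Lemma~\ref{narrow}, there is $\sigma\in\Gamma_\tau$ such that $\sigma(A)$ misses the image of $\gamma$. Hence, $\sigma^{-1}\gamma$ is a path in $O(A)$. If $z$ is an end point of $\gamma$ and $\sigma^{-1}(z)\neq z$, then $z$ and $\sigma^{-1}(z)$ belong to $\Phi\setminus H_\tau$ for one fiber $\Phi\subseteq O(K)$. By (\ref{fibers}), we can join them in this set by a semialgebraic path. Adding these paths to $\sigma^{-1}\gamma$ gives the required path.

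We prove \textit{3}. If $C$ misses $H_\tau$, there is nothing to do. Otherwise, since $C$ is connected, it meets $K\cap H_\tau$. Thus, $\tau$ is a canal and $K\cap H_\tau=\tau(\{-1\}\times D^{n-1}_1)$, a set of diameter at most $w(\tau)$. We take the image of $C$ under a retraction of $A$ onto $K$ that sends $H_\tau$ onto $K\cap H_\tau$.
\end{proof}

\begin{proposition}\label{amalgam}
Let $\cA$ and $\cB$ be excavations from $K$ to $A$ and from $K$ to $B$, respectively. Let $f\in\Gamma$ and $\delta>0$. Then there are a basin $C$, an excavation from $A$ to $C$ of width less than $\delta$, a homeomorphism $g\in\Gamma$ with $\|g\|\leq w(\cA)+w(\cB)$, and an excavation $\cC$ from $B$ to $g(C)$ with $w(f\cC)<\delta$.
\end{proposition}

\begin{proof}
We first find narrowings $(\cA',\alpha)$ of $\cA$ and $(\cB',\beta)$ of $\cB$ with disjoint supports. Let $\cB=(\tau_1,\ldots,\tau_s)$. We start with any narrowing $(\cA',\alpha)$ of $\cA$, and we narrow $\cB$ one step at a time. Suppose that the first $j-1$ steps of $\cB'$ and the partial product $\beta_{j-1}$ have been chosen, and that the supports of these steps miss $\supp(\cA')$. By Lemma~\ref{narrow}, we can narrow $\cA'$ again so that its support also misses the core of $\beta_{j-1}\tau_j$. The result is still a narrowing of $\cA$, and we keep the notation $(\cA',\alpha)$ for it. Now choose $\iota_j$ with $v_0=0$ and with $r$ so small that the support of $\beta_{j-1}\tau_j\iota_j$ misses $\supp(\cA')$, and let $\beta_j=\beta_{j-1}\sigma_{\iota_j}^{\tau_j}$. After $s$ stages, the supports are disjoint.

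By Lemma~\ref{narrow}, there are narrowings $(\cA'',\alpha')$ of $\cA'$ and $(\cB'',\beta')$ of $\cB'$ such that
$$w(f\beta^{-1}\cA'')<\delta\quad\text{and}\quad w(\alpha^{-1}\cB'')<\delta.$$
Let $\bar\alpha=\alpha'\alpha$ and $\bar\beta=\beta'\beta$. The same lemma gives $\|\bar\alpha\|\leq w(\cA)$ and $\|\bar\beta\|\leq w(\cB)$. Since $\alpha'$ is the identity on $\supp(\cB'')$ and $\beta'$ is the identity on $\supp(\cA'')$, we have
$$\bar\alpha^{-1}\cB''=\alpha^{-1}\cB''\quad\text{and}\quad\bar\beta^{-1}\cA''=\beta^{-1}\cA''.$$

Let $M=\bar\alpha(A)\cup\bar\beta(B)$. Because the supports are disjoint, $\cB''$ is also an excavation from $\bar\alpha(A)$ to $M$, and $\cA''$ is also an excavation from $\bar\beta(B)$ to $M$. Put $C=\bar\alpha^{-1}(M)$ and $g=\bar\beta^{-1}\bar\alpha$. Then $\bar\alpha^{-1}\cB''$ goes from $A$ to $C$, and $\cC=\bar\beta^{-1}\cA''$ goes from $B$ to $g(C)$. These objects satisfy the required inequalities.
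\end{proof}

In the next result, the point $p$ is allowed to lie on the boundary of the basin. This is why such points will not be exceptional in the limit.

\begin{proposition}\label{moving}
Let $K$ be a basin, let $W\subseteq O(K)$ be open and connected, let $W'\subseteq W$ be open and nonempty, and let $p\in\Cl(W)$. Let $f\in\Gamma$ and $\delta>0$. Then there are $\psi\in\Gamma$ and an excavation $\cD$ from $K$ to $\psi(K)$ such that $\psi(p)\in W'$, $\|\psi\|\leq\diam(W)+\delta$ and $w(f\cD)<\delta$.
\end{proposition}

\begin{proof}
We consider two cases.

\textbf{1.} $p\in O(K)$. Add to $W$ an open ball about $p$ that is contained in $O(K)$ and has diameter less than $\delta$, and apply Lemma~\ref{models} (\textit{3}). Then $\psi(K)=K$, and we let $\cD$ be empty.

\textbf{2.} $p\in\Bd(K)$. Let $\varphi$ be as in the definition of flatness, with $p=\varphi(0,u)$. Choose a small rational $c>0$ and a rational vector $u_0$ with $|u-u_0|<c$. Then $\tau(t,v)=\varphi(c(t+1),u_0+cv)$ is a canal of $K$ whose support has diameter less than $\delta$, and $p\in\tau(\{-1\}\times D^{n-1}_1)$. The open set $\tau(E\setminus\partial E)\setminus K$ is connected, meets $W$ and contains $\tau(1,0)$. Let $W_1$ be its union with $W$. By Lemma~\ref{models} (\textit{3}), there is $\psi_1\in\Gamma$, equal to the identity outside $W_1$, such that $\psi_1\tau(1,0)\in W'$. Note that $\psi_1(K)=K$.

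Choose a shrinking $\iota$ with $v_0=0$ and with $r$ so small that
$$w(f\psi_1\tau\iota)<\delta\quad\text{and}\quad\psi_1\tau\iota(\{1\}\times D^{n-1}_1)\subseteq W'.$$
Let $\psi=\psi_1\sigma_\iota^\tau\kappa^\tau$, with $\kappa$ as in Lemma~\ref{models}. Then $\psi(K)=K\cup H_{\psi_1\tau\iota}$ and $\psi(p)\in W'$. Also, $\psi$ is the identity outside $W\cup\tau(E)$, a set of diameter at most $\diam(W)+\delta$. We take $\cD=(\psi_1\tau\iota)$.
\end{proof}

\section{A property of Kelley for exhaustions}

We now study the set left over by an increasing sequence of basins. The main result of this section is Theorem~\ref{homogeneous}, where a copying property of the sequence yields homeomorphisms of that set.

\begin{definition}\label{exhaustion}
An \textit{exhaustion} consists of basins $L_m$, excavations $\cA_m$ from $L_m$ to $L_{m+1}$, and positive numbers $\eta_m$ and $\eps_m$, for $m\geq 0$, such that:
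\begin{enumerate}
\item[(E1)] $\eta_m\leq 2^{-m}$, $\eps_m\leq\eta_m/16$, $\eps_{m+1}\leq\eps_m/2$ and $w(\cA_m)<\eps_m/2$;
\item[(E2)] any two points of $O(L_m)$ at distance less than $4\eps_m$ are joined in $O(L_m)$ by a semialgebraic path of diameter less than $\eta_m/4$.
\end{enumerate}
The \textit{remainder} of the exhaustion is
$$X=\bigcap_{m\geq 0}N(L_m)=S^n\setminus\bigcup_{m\geq0}\Int(L_m).$$
\end{definition}

By (E1), if $a\leq m$, then the concatenation of $\cA_a,\ldots,\cA_{m-1}$ is an excavation from $L_a$ to $L_m$ of width less than $\eps_a$. The next lemma uses only this fact and the conditions on $\eta_a$ and $\eps_a$. Hence, it may be applied while an exhaustion is being constructed.

\begin{lemma}\label{small}
Let $a\leq m$, $p\in N(L_m)$ and $z\in O(L_m)$, with $d(p,z)<4\eps_a$. Then there is a connected open set $W\subseteq O(L_m)$ such that $z\in W$, $p\in\Cl(W)$ and $\diam(W)<\eta_a/2$.
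\end{lemma}

\begin{proof}
Let $V$ be an open neighborhood of $p$ such that $\diam(V)<\eps_a$ and $V\cap O(L_m)$ is connected. Choose $p'\in V\cap O(L_m)$ with $d(p',z)<4\eps_a$. By (E2) and Lemma~\ref{paths} (\textit{2}), the points $p'$ and $z$ are joined in $O(L_m)$ by a path of diameter less than $\eta_a/4+2\eps_a$. Since $\eta_a/4+3\eps_a<\eta_a/2$, we may take for $W$ the union of $V\cap O(L_m)$ and a thin connected open neighborhood of this path.
\end{proof}

\begin{proposition}\label{peano}
The remainder $X$ of an exhaustion is a Peano continuum.
\end{proposition}

\begin{proof}
Since $(N(L_m))_{m\geq 0}$ is a decreasing sequence of continua, $X$ is a continuum. Let $x,y\in X$ with $d(x,y)<4\eps_a$. For $m\geq a$, choose $z_m\in O(L_m)$ such that $d(x,z_m)<4\eps_a$ and $\lim z_m=y$. By Lemma~\ref{small}, $x$ and $z_m$ lie in a subcontinuum of $N(L_m)$ of diameter less than $\eta_a/2$. A subsequence of these continua converges in the Hausdorff metric to a subcontinuum of $X$ that contains $x$ and $y$ and has diameter at most $\eta_a/2$. Thus, $X$ is connected im kleinen at every point. Therefore, $X$ is locally connected.
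\end{proof}

Given an exhaustion, we say that $f\in\Gamma$ is an \textit{$(a,b)$-match} if there is an excavation from $L_a$ to $f(L_b)$ of width less than $\eps_a$. In this case $L_a\subseteq f(L_b)$, and hence
\begin{equation}\label{into}
f(X)\subseteq f(N(L_b))\subseteq N(L_a).
\end{equation}

\begin{definition}\label{kelley}
An exhaustion with remainder $X$ is a \textit{Kelley exhaustion} provided that for each $(a,b)$-match $f$ and all $p,q\in X$ with $d(p,f(q))\leq\eps_a$, there are $c>\max\{a,b\}$ and a $(b,c)$-match $f'$ such that:
\begin{enumerate}
\item[(K1)] $d(q,f'(p))\leq\eps_b$;
\item[(K2)] $\|ff'\|\leq\eta_a$;
\item[(K3)] $d(f'(u),f'(v))\leq 2^{-c}$ whenever $u,v\in S^n$ and $d(u,v)\leq\eta_c$.
\end{enumerate}
\end{definition}

Informally, the basin $f(L_b)$, as seen from $f(q)$, is copied at the nearby point $p$. The copy is its image under the small homeomorphism $(ff')^{-1}$, and it lies in $L_c$.

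\begin{theorem}\label{existence}
For each basin $L_0$ and each $\eps>0$, there is a Kelley exhaustion that starts with $L_0$ and has $\eps_0<\eps$, such that every member of $\cP$ is the pattern of a pond in some $\cA_m$.
\end{theorem}

\begin{proof}
There are countably many triples $(a,b,f)$ with $a,b\geq 0$ integers and $f\in\Gamma$. List them, with repetitions, so that the triple with index $m$ satisfies $a,b\leq m$. If $\cP\neq\emptyset$, write $\cP=\{P_m : m\geq0\}$. Choose $\eta_0$ and $\eps_0<\eps$ by Remark~\ref{ulc}.

Suppose that the construction has reached $L_m$, $\eta_m$ and $\eps_m$. Let $(a,b,f)$ be the triple with index $m$, and let $c=m+1$. If $\cP=\emptyset$, let $A=L_m$. Otherwise, let $A$ be obtained from $L_m$ by a pond with pattern $P_m$ and width less than $\eps_m/4$. In both cases, there is an excavation from $L_a$ to $A$ of width less than $\eps_a$. Whether $f$ is an $(a,b)$-match depends only on $L_a$, $L_b$ and $\eps_a$, which are already known. If it is not, we put $L_c=A$ and choose $\eta_c$ and $\eps_c$ by Remark~\ref{ulc}.

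Suppose that $f$ is an $(a,b)$-match. Choose $0<\delta<\min\{\eps_m/4,\eps_b/2\}$ such that
\begin{equation}\label{delta}
d(f(u),f(v))<\eps_a\quad\text{whenever }d(u,v)<2\delta.
\end{equation}
Apply Proposition~\ref{amalgam}, with the homeomorphism $f^{-1}$, to the excavations from $L_a$ to $A$ and from $L_a$ to $f(L_b)$. Let $L_c$ be the basin obtained. The resulting excavation $\cA_m$ from $L_m$ to $L_c$ has width less than $\eps_m/4+\delta<\eps_m/2$. We also obtain $g\in\Gamma$ with $\|g\|<2\eps_a$ and, putting $h=f^{-1}g$, an excavation $f^{-1}\cC$ from $L_b$ to $h(L_c)$ of width less than $\delta$.

Consider the compact set
$$Q=\{(p,q)\in N(L_c)\times N(L_b) : d(p,f(q))\leq\eps_a\},$$
and let $(p,q)\in Q$. Since $q\in\Cl(O(L_b))$, Lemma~\ref{paths} (\textit{1}), applied to $f^{-1}\cC$, gives $z\in O(L_c)$ such that $d(h(z),q)<2\delta$. By (\ref{delta}), $d(g(z),f(q))<\eps_a$. Hence,
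$$d(z,p)\leq\|g\|+d(g(z),f(q))+d(f(q),p)<4\eps_a.$$
Let $W\subseteq O(L_c)$ be given by Lemma~\ref{small}, and let $W'=\{u\in W : d(h(u),q)<\eps_b\}$. This open set contains $z$. By Proposition~\ref{moving}, there are $\psi\in\Gamma$ and an excavation $\cD$ from $L_c$ to $\psi(L_c)$ such that $\psi(p)\in W'$, $\|\psi\|\leq\eta_a/2+\delta$ and $w(h\cD)<\delta$.

Let $f'=h\psi$. The concatenation of $f^{-1}\cC$ and $h\cD$ goes from $L_b$ to $f'(L_c)$ and has width less than $2\delta<\eps_b$. Thus, $f'$ is a $(b,c)$-match. Furthermore,
$$\|ff'\|=\|g\psi\|\leq 2\eps_a+\eta_a/2+\delta\leq\eta_a\quad\text{and}\quad d(q,f'(p))<\eps_b.$$
Only the last inequality involves $(p,q)$, and it remains true, with the same $f'$, on a neighborhood of $(p,q)$. Since $Q$ is compact, finitely many maps $f'$ give (K1) and (K2) for all pairs in $Q$. Now choose $\eta_c\leq 2^{-c}$ so small that each of these maps satisfies (K3). Finally, choose $\eps_c$ by Remark~\ref{ulc}, so that (E1) and (E2) hold.

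This completes the construction. Every match is treated at some stage, and the pairs $(p,q)$ in Definition~\ref{kelley} belong to the set $Q$ of that stage. Therefore, we have a Kelley exhaustion.
\end{proof}

\begin{theorem}\label{homogeneous}
Let $X$ be the remainder of a Kelley exhaustion. If $x,y\in X$ and $d(x,y)\leq\eps_a$, then there is a homeomorphism $h$ of $S^n$ such that $h(X)=X$, $h(x)=y$ and $\|h\|\leq 3\cdot 2^{-a}$.
\end{theorem}

\begin{proof}
Let $p_j=y$ for even $j$, and $p_j=x$ for odd $j$. We define integers $m_j$ and $(m_j,m_{j+1})$-matches $f_j$ such that
\begin{equation}\label{points}
d(p_j,f_j(p_{j+1}))\leq\eps_{m_j}.
\end{equation}
Let $m_0=m_1=a$ and $f_0=\id$. Given $f_j$, apply Definition~\ref{kelley} with $f=f_j$, $p=p_j$ and $q=p_{j+1}$, and put $m_{j+2}=c$ and $f_{j+1}=f'$. Since $p_{j+2}=p_j$, (K1) is (\ref{points}) for $j+1$. Note that $m_j\geq a+j-1$ for $j\geq 1$.

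Let $g_j=f_jf_{j+1}$. By (K2), $\|g_j\|\leq\eta_{m_j}\leq 2^{-m_j}$. Since $\|g_{j+1}\|\leq\eta_{m_{j+1}}$, (K3) gives $d(f_jg_{j+1},f_j)\leq 2^{-m_{j+1}}$ for $j\geq 1$, and the same inequality is clear for $j=0$. Observe that $f_{j+2}=g_j^{-1}f_jg_{j+1}$. Hence,
$$d(f_{j+2},f_j)\leq\|g_j\|+d(f_jg_{j+1},f_j)\leq 2^{-m_j}+2^{-m_{j+1}}.$$
Thus, $(f_{2j})_{j\geq0}$ and $(f_{2j+1})_{j\geq0}$ converge uniformly to maps $h$ and $h'$, respectively, and $\|h\|\leq\sum_{j\geq 0}2^{-m_j}\leq 3\cdot2^{-a}$. Since $\lim\|f_jf_{j+1}\|=0$, we have $hh'=h'h=\id$. Therefore, $h$ is a homeomorphism. By (\ref{points}), $h(x)=y$.

Finally, fix $m$. By (\ref{into}), $f_j(X)\subseteq N(L_{m_j})\subseteq N(L_m)$ for all large $j$. Hence, $h(X)$ and $h'(X)$ are contained in $N(L_m)$. Since $m$ is arbitrary, both are contained in $X$. Therefore, $h(X)=X$.
\end{proof}

\section{The homogeneous continua}

Here we collect the properties of the remainders, and we answer Question~\ref{question} in Theorems~\ref{wada} and~\ref{many}.

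\begin{theorem}\label{general}
For each basin $L_0$, there is an exhaustion starting with $L_0$, in which every member of $\cP$ occurs as a pattern, whose remainder $X$ has the following properties:
\begin{enumerate}
\item $X$ is a Peano continuum, homogeneously embedded in $S^n$;
\item $X$ is the boundary of each component of $S^n\setminus X$;
\item $\dim X=n-1$.
\end{enumerate}
\end{theorem}

\begin{proof}
Let $B_1$ and $B_2$ be open balls with disjoint closures, centered at points of $\Bd(L_0)$. Since $O(L_0)$ is connected, there is a connected open set $W$ that meets both balls and satisfies $\Cl(W)\subseteq O(L_0)$. Take the exhaustion given by Theorem~\ref{existence}, with $\eps_0$ less than the distance from $W$ to $L_0$, and less than half the distance from $B_1$ to $B_2$.

By Proposition~\ref{peano}, $X$ is a Peano continuum. By Theorem~\ref{homogeneous}, the group of homeomorphisms of $S^n$ that preserve $X$ has open orbits in $X$. Since $X$ is connected, there is only one orbit. We have proved \textit{1}.

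Let $U$ be a component of $S^n\setminus X$. Then $\Bd(U)$ is a nonempty closed subset of $X$. Fix $u\in U$ and choose $a$ such that $3\cdot2^{-a}<d(u,X)$. Let $x\in\Bd(U)$ and $y\in X$ with $d(x,y)\leq\eps_a$, and let $h$ be as in Theorem~\ref{homogeneous}. Since $h(u)\in U$, we have $h(U)=U$, and hence $y\in\Bd(U)$. Thus, $\Bd(U)$ is open in $X$, and so $\Bd(U)=X$. We have proved \textit{2}.

Since $\Int(L_0)\neq\emptyset$, the complement of $X$ is nonempty. By \textit{2}, $\Int(X)=\emptyset$, and hence $\dim X\leq n-1$. Suppose that $\dim X\leq n-2$. Let $V=B_1\cup W\cup B_2$ and choose $u_i\in B_i\cap\Int(L_0)$ for $i\in\{1,2\}$. By Theorem~\ref{dimension}, there is an arc from $u_1$ to $u_2$ in $V\setminus X$. By compactness, it lies in some $L_m$. By Lemma~\ref{paths} (\textit{3}), $u_1$ and $u_2$ lie in a continuum $C\subseteq L_0$ that stays within distance $\eps_0$ of $V$. By the choice of $\eps_0$, $C$ is contained in the union of the closed $\eps_0$-neighborhoods of $B_1$ and $B_2$. These neighborhoods are disjoint and $C$ meets both, which is impossible. Therefore, $\dim X=n-1$.
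\end{proof}

\begin{theorem}\label{manifold}
Let $n\geq 3$ and let $M\subseteq S^n$ be a compact connected PL $n$-submanifold with nonempty boundary. Then there is a Peano continuum $X\subseteq M$ of dimension $n-1$, homogeneously embedded in $S^n$, such that $X$ has the shape of $M$, $S^n\setminus X$ is homeomorphic to $S^n\setminus M$, and $X$ is the boundary of each component of $S^n\setminus X$.
\end{theorem}

\begin{proof}
Choose $F$ so that $L_0=\Cl(S^n\setminus M)$ is a basin, and let $\cP=\emptyset$. Let $X$ be given by Theorem~\ref{general}. All steps of the exhaustion are canals.

Let $\tau$ be a canal of a basin $K$, and let $K'=K\cup H_\tau$. Then $N(K)=N(K')\cup H_\tau$, and the $n$-cell $H_\tau$ meets $N(K')$ in the image under $\tau$ of the top and the lateral side of $H$. Hence, $N(K)$ deformation retracts onto $N(K')$. By Theorem~\ref{shape}, $X$ has the shape of $N(L_0)=M$.

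If $C\subseteq\Int(K)$ is compact, then $\tau^{-1}(C)$ lies in the set where $t\leq-1-\theta$, for some rational $\theta\in(0,1)$. Thus, $\kappa^\tau$ sends $\Int(K)$ onto $\Int(K')$ and fixes $C$ pointwise (see Lemma~\ref{models}). Let $U_m=\Int(L_m)$. It follows that for each compact $C\subseteq U_m$, there is a homeomorphism of $U_m$ onto $U_{m+1}$ that fixes $C$ pointwise.

Choose increasing sequences of compact sets $C_m\subseteq U_0$ and $C'_m\subseteq U_m$ such that $\bigcup_m\Int(C_m)=U_0$ and $\bigcup_m C'_m=\bigcup_m U_m$. Let $\phi_0$ be the identity of $U_0$, and let $\phi_{m+1}=\lambda_m\phi_m$, where $\lambda_m\colon U_m\to U_{m+1}$ is a homeomorphism that fixes $\phi_m(C_m)\cup C'_m$ pointwise. For $m\geq i$, we have $\phi_m=\phi_i$ on $C_i$ and $\phi_m^{-1}=\phi_i^{-1}$ on $C'_i$. Hence, the pointwise limit of $(\phi_m)_{m\geq0}$ is a continuous open bijection from $U_0=S^n\setminus M$ onto $\bigcup_m U_m=S^n\setminus X$.
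\end{proof}

\begin{theorem}\label{wada}
For all $n\geq3$ and $k\geq1$, there is a Peano continuum $X_k$ of dimension $n-1$, homogeneously embedded in $S^n$, such that $S^n\setminus X_k$ has exactly $k$ components, each of which is an open $n$-cell with boundary $X_k$. The continua $X_k$ are pairwise nonhomeomorphic, and $X_1$ has trivial shape. If $n=3$ and $k\neq 2$, then $X_k$ embeds in $\R^3$ and is neither a surface nor the Pontryagin sphere.
\end{theorem}

\begin{proof}
Apply Theorem~\ref{manifold} to the complement of the interiors of $k$ pairwise disjoint $n$-simplices in $S^n$. For $k=1$ this manifold is an $n$-cell, so $X_1$ has trivial shape. Each $X_k$ is a proper subset of $S^n$, and hence embeds in $\R^n$. By Alexander duality, $\check H^{n-1}(X_k;\Z)\cong\Z^{k-1}$, so the $X_k$ are pairwise nonhomeomorphic. A homogeneous compact surface in $\R^3$ is closed and orientable, and the Pontryagin sphere is an inverse limit of closed orientable surfaces with bonding maps of degree one. In both cases $\check H^2\cong\Z$, which excludes $k\neq2$.
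\end{proof}

\begin{remark}
The complement of $X_1$ is open, connected and dense. Hence, $X_1$ is a nonblocker of $S^n$. Similarly, $X_k$ is a nonblocker of the closure of each of its $k$ complementary domains.
\end{remark}

We finish by showing that the continua in Question~\ref{question} cannot be enumerated.

\begin{theorem}\label{many}
There are $2^{\aleph_0}$ pairwise nonhomeomorphic $2$-dimensional Peano continua that are homogeneously embedded in $S^3$. In particular, $\R^3$ contains $2^{\aleph_0}$ topological types of homogeneous $2$-dimensional Peano continua.
\end{theorem}

\begin{proof}
For each odd prime $p$, let $P_p\subseteq\Int(D^3_1)$ be a regular neighborhood of a polygonal $(2,p)$-torus knot. Then
$$\pi_1(D^3_2\setminus\Int(P_p))\cong G_p=\langle s,t\mid s^2=t^p\rangle.$$
Choose $F$ so that all the sets $P_p$ are flat. For each nonempty set $T$ of odd primes, let $Y_T$ be the continuum given by Theorem~\ref{general} when $n=3$, $L_0$ is a closed hemisphere and $\cP=\{P_p : p\in T\}$. We show that the topology of $Y_T$ determines $T$.

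Let $\tau$ be a step of a basin $K$ and let $K'=K\cup H_\tau$. If $\tau$ is a canal, we have seen that the inclusion $N(K')\subseteq N(K)$ is a homotopy equivalence. Suppose that $\tau$ is a pond with pattern $P_p$. We apply the theorem of van Kampen to $N(K')$ and to $N(K)$, along the simply connected shell $\{\tau(0,v) : 1<|v|<2\}$. We obtain that $\pi_1(N(K'))\cong\pi_1(N(K))*G_p$, and that the inclusion induces the projection onto the first factor. Therefore, for any $x\in Y_T$, the groups $\Pi_m=\pi_1(N(L_m),x)$ have the following properties:
\begin{enumerate}
\item[(a)] each $\Pi_m$ is a free product of finitely many copies of groups $G_p$ with $p\in T$;
\item[(b)] for each $p\in T$, $G_p$ is a free factor of some $\Pi_m$;
\item[(c)] for $l\geq m$, the homomorphism $\Pi_l\to\Pi_m$ has a right inverse.
\end{enumerate}

Suppose that there is a homeomorphism of $Y_T$ onto $Y_{T'}$. Let $\Pi'_r$ be the corresponding groups for $Y_{T'}$, based at the image of $x$. Let $p\in T$. By (b), (c) and Theorem~\ref{shape}, there are $r$ and homomorphisms $i\colon G_p\to\Pi'_r$ and $\rho\colon\Pi'_r\to G_p$ such that $\rho i=\id$. The group $G_p$ is nonabelian and has nontrivial center, so it is neither cyclic nor a nontrivial free product. By the Kurosh subgroup theorem \cite[Chapter~IV]{LS}, a subgroup of a free product is a free product of a free group and of subgroups of conjugates of the factors. Hence, by (a), $i(G_p)$ lies in a conjugate of a factor $G_q$ of $\Pi'_r$, with $q\in T'$. Restricting $\rho$ to this conjugate, we see that $G_q$ maps onto $G_p$, and thus onto the dihedral group of order $2p$.

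This dihedral group has trivial center, so the central element $t^q$ of $G_q$ is sent to the identity. If $q\neq p$, then $q$ and $2p$ are coprime, and $t$ itself is sent to the identity. The dihedral group would then be cyclic, which is false. Hence, $p=q\in T'$. We have shown that $T\subseteq T'$ and, by symmetry, $T=T'$. Since there are $2^{\aleph_0}$ choices of $T$, the proof is complete.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Anderson} R. D. Anderson, \textit{One-dimensional continuous curves and a homogeneity theorem}, Ann. of Math. (2) 68 (1958), 1--16.

\bibitem{BCR} J. Bochnak, M. Coste and M.-F. Roy, \textit{Real Algebraic Geometry}, Springer, Berlin, 1998.

\bibitem{CF} J. Camargo and M. Ferreira, \textit{Nonblockers for hereditarily decomposable continua with the property of Kelley}, arXiv preprint, April 2022.

\bibitem{GS} R. Geoghegan and R. R. Summerhill, \textit{Pseudo-boundaries and pseudo-interiors in Euclidean spaces and topological manifolds}, Trans. Amer. Math. Soc. 194 (1974), 141--165.

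\bibitem{HO} L. C. Hoehn and L. G. Oversteegen, \textit{A complete classification of homogeneous plane continua}, Acta Math. 216 (2016), 177--216.

\bibitem{HW} W. Hurewicz and H. Wallman, \textit{Dimension Theory}, Princeton University Press, Princeton, 1941.

\bibitem{IS} T. Irwin and S. Solecki, \textit{Projective Fra\"iss\'e limits and the pseudo-arc}, Trans. Amer. Math. Soc. 358 (2006), 3077--3096.

\bibitem{Jakobsche} W. Jakobsche, \textit{Homogeneous cohomology manifolds which are inverse limits}, Fund. Math. 137 (1991), 81--95.

\bibitem{Lubanski} M. Luba\'nski, \textit{An example of an absolute neighbourhood retract, which is the common boundary of three regions in the $3$-dimensional Euclidean space}, Fund. Math. 40 (1953), 29--38.

\bibitem{LS} R. C. Lyndon and P. E. Schupp, \textit{Combinatorial Group Theory}, Springer, Berlin, 1977.

\bibitem{MS} S. Marde\v{s}i\'c and J. Segal, \textit{Shape Theory}, North-Holland, Amsterdam, 1982.

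\bibitem{Mazurkiewicz} S. Mazurkiewicz, \textit{Sur les continus homog\`enes}, Fund. Math. 5 (1924), 137--146.

\bibitem{PW} P. Pankka and J.-M. Wu, \textit{On Lakes of Wada}, arXiv:2601.02266, 2026.

\bibitem{Prajs1} J. R. Prajs, \textit{Homogeneous continua in Euclidean $(n+1)$-space which contain an $n$-cube are $n$-manifolds}, Trans. Amer. Math. Soc. 318 (1990), 143--148.

\bibitem{Prajs2} J. R. Prajs, \textit{Thirty open problems in the theory of homogeneous continua}, in: Open Problems in Topology II (E. Pearl, ed.), Elsevier, Amsterdam, 2007.

\bibitem{RS} C. P. Rourke and B. J. Sanderson, \textit{Introduction to Piecewise-Linear Topology}, Springer, Berlin, 1972.

\bibitem{Yoneyama} K. Yoneyama, \textit{Theory of continuous set of points}, T\^ohoku Math. J. 12 (1917), 43--158.

\end{thebibliography}

\end{document}
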